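# Poincaré duality for Cuntz–Pimsner algebras: explicit fundamental classes and a necessary and sufficient criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie, Robertson and Sims showed that Poincaré duality passes from coefficient algebras to Cuntz–Pimsner algebras provided two compatible Kasparov classes exist. They left open the construction of the K-homology class. We give general formulas for both classes, so the existence hypothesis can be removed. We also prove a converse: for dualizable coefficient algebras, the Cuntz–Pimsner algebras are gauge-equivariantly dual if and only if the correspondences are dual up to shift equivalence in KK-theory, and every such duality comes from our formula. Finally, we find the exact obstruction to lifting, also for non-regular correspondences, and extend the duality theorem to product systems over $\mathbb N^k$. The universal coefficient theorem is not used.

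## 1. Introduction

### Setting

C\*-algebras are separable, Hilbert modules are countably generated, and tensor products are minimal. Everything is equivariant for a compact metrisable group $G$, which may be trivial. We write $KK$ for $KK^G$, and put $K_d(R)=KK_d(\mathbb C,R)$ and $K^d(R)=KK_d(R,\mathbb C)$.

Kasparov products are written by juxtaposition, from left to right. A class acting on some factors of a tensor product is extended by the identity on the others. Classes $x,y$ acting on disjoint factors commute up to the sign $(-1)^{|x||y|}$ [Kas]. Homomorphisms are identified with their classes.

A *duality pair* of degree $d$ consists of $\mu\in K^d(A\otimes B)$ and $\beta\in K_d(A\otimes B)$ with
$$\beta\otimes_B\mu=1_A,\qquad \beta\otimes_A\mu=(-1)^d1_B .$$
Then $A$ and $B$ are *dual*, and each is *dualizable*. We call either member of the pair a *fundamental class*, and the other its *partner*.

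Except in Theorem C, $E$ and $F$ are *regular* correspondences over $A$ and $B$: the left actions are nondegenerate, injective and by compact operators. Their classes are $e\in KK_0(A,A)$ and $f\in KK_0(B,B)$. Let $K_E$ be the algebra of compact operators on the Fock module $\mathcal F_E$. We assume that the Toeplitz extension
$$0\to K_E\to\mathcal T_E\xrightarrow{q}\mathcal O_E\to0$$
has a completely positive contractive section, and likewise for $F$. This is automatic for nuclear coefficient algebras, and it is needed to define the extension classes used in [RRS]. Averaging makes the section equivariant.

Let $\partial_E\in KK_1(\mathcal O_E,A)$ be the extension class and $\iota_A:A\to\mathcal O_E$ the inclusion. For arbitrary classes $\mu$ and $\beta$, call $\Delta\in K^{d+1}(\mathcal O_E\otimes\mathcal O_F)$ a *lift* of $\mu$, and $\delta\in K_{d+1}(\mathcal O_E\otimes\mathcal O_F)$ a *lift* of $\beta$, if respectively
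$$\iota_B\Delta=\partial_E\mu,\qquad \iota_A\Delta=\partial_F\mu,\tag{1.1}$$
$$\delta\partial_E=-\beta\iota_B,\qquad \delta\partial_F=\beta\iota_A.\tag{1.2}$$
These are the conditions of [RRS, Theorems 3.4 and A.1]. Call $\mu$ *invariant* if $e\mu=f\mu$, and $\beta$ *invariant* if $\beta e=\beta f$.

### Previous results

The main theorem of Rennie, Robertson and Sims [RRS, Theorems 3.1 and 3.4] gives a duality between $\mathcal O_E$ and $\mathcal O_F$ from an invariant duality pair, *assuming that lifts exist*. They construct $\delta$ under a finite generation hypothesis. For $\Delta$ they write that they "have been unable to identify a general procedure". They construct it for crossed products under uniform commutator bounds, and for finite graphs under an asymptotic condition on Watatani indices.

Explicit dualities are also known for several particular families:

- Cuntz–Krieger algebras [KP] and higher-rank graph algebras [PZ];
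- Ruelle algebras [KPW] and algebras of self-similar actions [BBG];
- algebras of Temperley–Lieb subproduct systems [AGN].

Pennig and Sogabe [PS] showed that, for nuclear UCT algebras, duality takes exact triangles to exact triangles. Applied to Pimsner's triangle, this gives the bare existence of a non-equivariant duality in the invariant nuclear UCT case. We claim no novelty for that consequence.

### New results

Call $(\mu,\beta)$ a *duality with lag* $\ell\ge0$ if both classes are invariant and
$$\beta\otimes_B\mu=e^\ell,\qquad \beta\otimes_A\mu=(-1)^df^\ell .$$
When $B$ is dualizable, this is a shift equivalence in KK-theory between $e$ and the transpose of $f$.

**Theorem A.**

1. Every invariant $\mu$ has a lift $\Delta(\mathfrak h)$, given by formula (3.2). Every invariant $\beta$ has a lift $\delta(\mathfrak g)$, given by (4.1). Here $\mathfrak h$ and $\mathfrak g$ are any homotopies witnessing invariance.
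2. If $(\mu,\beta)$ is a duality with lag, then every lift of $\mu$ and every lift of $\beta$ is a fundamental class. In particular, $\mathcal O_E$ and $\mathcal O_F$ are dual in degree $d+1$.
3. If $(\mu,\beta)$ is a duality pair and $e^n\mu=f^n\mu$ for all large $n$, then there is a duality pair $(\Delta,\delta)$ satisfying (1.1) and (1.2).

Taking $B=A^{\rm op}$ and $F=\overline E^{\rm op}$ or $F=E^{\rm op}$, we obtain the dualities of [RRS, Theorems 3.1(3) and 3.4(3)] from the single identity $e\mu=f\mu$.

In the next theorem, undecorated groups and the classes $[E],[F]$ are non-equivariant. The circle $\mathbb T$ acts trivially on $A,B$ and by the gauge actions on $\mathcal O_E,\mathcal O_F$. Its standard character is $\chi$.

**Theorem B.** Let $A$ and $B$ be dualizable, but not necessarily dual to each other.

1. Every class in $K^{d+1}_{\mathbb T}(\mathcal O_E\otimes\mathcal O_F)$ equals $\chi^m\Delta(\mathfrak h)$ for some $m$, some invariant $\mu\in K^d(A\otimes B)$ and some equivariant homotopy $\mathfrak h$.
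2. A class $\mu\in K^d(A\otimes B)$ has a $\mathbb T$-equivariant lift if and only if $[E]^n\mu=[F]^n\mu$ for all large $n$.
3. $\mathcal O_E$ and $\mathcal O_F$ are $\mathbb T$-equivariantly dual in degree $d+1$ if and only if $(A,E)$ and $(B,F)$ admit a non-equivariant duality with lag, of degree $d$.

Now let $E,F$ be arbitrary nondegenerate correspondences. Let $I\subset A$ and $J\subset B$ be invariant ideals acting on them by compact operators. The relative Cuntz–Pimsner algebra is $\mathcal O(I,E)=\mathcal T_E/\mathcal K(\mathcal F_EI)$; this includes Katsura's algebra [Kat]. Assume again that the defining extensions are semisplit, so that $\partial_E\in KK_1(\mathcal O(I,E),I)$. Put $\phi_E=[I\subset A]-[E]\in KK_0(I,A)$, and define $\phi_F$ likewise.

**Theorem C.** Let $\mu_1\in K^d(I\otimes B)$ and $\mu_2\in K^d(A\otimes J)$. A class $\Delta\in K^{d+1}(\mathcal O(I,E)\otimes\mathcal O(J,F))$ with $\iota_B\Delta=\partial_E\mu_1$ and $\iota_A\Delta=\partial_F\mu_2$ exists if and only if
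$$\phi_F\mu_1-\phi_E\mu_2\in\phi_E\phi_F\,K^d(A\otimes B).$$
If $\phi_F\mu_1=\phi_E\mu_2$ and $\mu_1,\mu_2$ are fundamental classes, then so is every such $\Delta$.

So in the regular case, $\mu$ has a lift exactly when $(e-f)\mu\in(1-e)(1-f)K^d(A\otimes B)$.

**Theorem D.** Let $X,Y$ be regular product systems over $\mathbb N^k$ with nuclear coefficient algebras $A,B$. If a fundamental class $\beta\in K_d(A\otimes B)$ is coherently invariant (Section 8), then $\mathcal O_X$ and $\mathcal O_Y$ are dual in degree $d+k$. For $k=2$, invariance under each generator separately does not suffice.

Section 9 gives applications to graphs, twisted $k$-graphs and coverings of manifolds.

## 2. Preliminaries

We use the standard facts that semisplit extensions give long exact sequences in both variables, that they remain semisplit extensions after tensoring, and that their classes are natural for morphisms of extensions (see [MN]).

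### Duality

Fix any $\mu\in K^d(A\otimes B)$ and $\beta\in K_d(A\otimes B)$. For algebras $W,W'$ put
$$H=KK_*(W,W'\otimes A),\qquad H'=KK_*(W\otimes B,W').$$
Define $\mu_*:H\to H'$ by $x\mapsto x\mu$, and $\beta^*:H'\to H$ by $y\mapsto\beta y$. Put $v=\beta\otimes_B\mu$ and $w=(-1)^d\beta\otimes_A\mu$. Graded commutativity gives
$$\beta^*\mu_*(x)=\pm xv,\qquad \mu_*\beta^*(y)=\pm wy,\qquad v\mu=w\mu,\qquad \beta v=\beta w.\tag{2.1}$$
Here and below, $\pm$ denotes a sign depending only on degrees.

**Lemma 2.1.**

(a) The class $\mu$ is fundamental if and only if $\mu_*$ is bijective for all $W,W'$. The same holds for $\beta$ and $\beta^*$.

(b) Let $(\mu,\beta)$ be a duality pair, $u\in KK_0(A,A)$ and $u'\in KK_0(B,B)$. Then $u\mu=u'\mu$ if and only if $\beta u=\beta u'$.

*Proof.* (a) Necessity follows from (2.1). If $\mu_*$ is always bijective, choose $\beta$ with $w=1$. Then $v\mu=\mu$, so $v=1$. If $\beta^*$ is always bijective, choose $\mu$ with $v=1$. Then $\beta w=\beta$, so $w=1$.

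(b) For $R=A$ and for $R=B$ we have $(\beta u-\beta u')\otimes_R\mu=\beta\otimes_R(u\mu-u'\mu)$. Now use injectivity of $\mu_*$ and $\beta^*$. ∎

### Pimsner's triangle

Let $P$ be the projection of $\mathcal F_E$ onto its degree-zero summand $A$. The full corner embedding $\kappa_E:A\to K_E$, $a\mapsto aP$, is a KK-equivalence. By definition of $\partial_E$, the Toeplitz extension has class $\partial_E\kappa_E$.

The inclusion $j_A:A\to\mathcal T_E$ is a $KK^G$-equivalence [Pim, Theorem 4.4 and Remark 4.10(2)]; see also [Mey, §2]. Under $\kappa_E$ and $j_A$, the inclusion $K_E\subset\mathcal T_E$ becomes $1-e$. This gives the exact triangle
$$A\xrightarrow{1-e}A\xrightarrow{\iota_A}\mathcal O_E\xrightarrow{\partial_E}A .\tag{2.2}$$
In particular $e\iota_A=\iota_A$, $\partial_Ee=\partial_E$ and $\iota_A\partial_E=0$.

Identify $\mathcal F_E\otimes_AE$ with $(1-P)\mathcal F_E$. Put $\sigma_E(x)=x\otimes1_E$, extended by zero on $P\mathcal F_E$. If $x$ is an element of $A$ or a creation operator, then $\sigma_E(x)=x-xP$ and $xP\in K_E$. Hence $\sigma_E$ is an endomorphism of $\mathcal T_E$, and
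$$q\circ\sigma_E=q,\qquad \sigma_E(K_E)\subset K_E,\qquad \kappa_E\sigma_E=e\kappa_E\ \text{ in }KK_0(A,K_E).\tag{2.3}$$
The last identity holds because $\sigma_E(aP)$ is the left action of $a$ on the summand $E$ of $\mathcal F_E$.

Multiplication gives isomorphisms of correspondences
$$E\otimes_A\mathcal T_E\cong(1-P)\mathcal T_E,\qquad E\otimes_A\mathcal O_E\cong\mathcal O_E.\tag{2.4}$$
These isometries are onto because $a(1-P)$ lies in the closed span of $EE^*$ for every $a\in A$.

### Circles and gluing

Put $\Sigma=C_0(0,1)$. Let $b\in KK_1(\mathbb C,\Sigma)$ be the invertible class of the cone extension $0\to\Sigma\to C_0[0,1)\to\mathbb C\to0$. Let ${\rm inc}:\Sigma\to C(S^1)$ come from any positively oriented open arc. Normalise the Dirac class $D\in K^1(C(S^1))$ by
$$b\,{\rm inc}\,D=1 .$$
Reflection of $(0,1)$ has class $-1$. The group $G$ acts trivially on all intervals and circles.

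**Lemma 2.2 (gluing).** Let $R=R_1\oplus_{R_0}R_2$ be a pullback, with $R_1\to R_0$ surjective. Take Kasparov $(W,R_i)$-cycles for $i=1,2$, and a unitary isomorphism between the cycles they induce over $R_0$. Their fibre product is a $(W,R)$-cycle that induces the given cycles.

*Proof.* Let $L_i$ be the modules, $L$ their fibre product and $N=\ker(R_1\to R_0)$. The surjections $L\to L_2$ and $L_1\to L_0$ both have kernel $L_1N$. So the surjections $\mathcal K(L)\to\mathcal K(L_2)$ and $\mathcal K(L_1)\to\mathcal K(L_0)$ both have kernel $\mathcal K(L_1N)$. Therefore
$$\mathcal K(L)=\mathcal K(L_1)\oplus_{\mathcal K(L_0)}\mathcal K(L_2),$$
which gives the cycle conditions. The isometry $L\otimes_RR_1\to L_1$ is onto, since its range contains $L_1N$ and maps onto $L_0$. ∎

## 3. The K-homology class

We map each Cuntz–Pimsner algebra to a mapping torus. The product of the two tori consists of functions on a square. We restrict these to the antidiagonal, close the antidiagonal to a loop using invariance, and pair with $D$.

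### The mapping torus

Define
$$M_E=\{\varphi\in C([0,1],K_E):\varphi(1)=\sigma_E(\varphi(0))\},$$
$$\widetilde M_E=\{\varphi\in C([0,1],\mathcal T_E):\varphi(1)=\sigma_E(\varphi(0)),\ q\circ\varphi\text{ is constant}\}.$$
If $\psi$ is a section of $q$ as in Section 1, then $x\mapsto(1-t)\psi(x)+t\,\sigma_E(\psi(x))$ is a completely positive contractive section of
$$0\to M_E\to\widetilde M_E\to\mathcal O_E\to0.$$
Let $\theta_E\in KK_1(\mathcal O_E,M_E)$ be the class of this extension. Let ${\rm ev}_E:M_E\to K_E$ be evaluation at $0$, and $i_E:\Sigma\otimes K_E\to M_E$ the inclusion. Then
$$\theta_E\,{\rm ev}_E=\partial_E\kappa_E,\qquad \iota_A\theta_E=b\,\kappa_E\,i_E.\tag{3.1}$$

Both identities follow from naturality. For the first, evaluation at $0$ maps our extension to the Toeplitz extension. For the second, use the homomorphism
$$C_0([0,1),A)\to\widetilde M_E,\qquad g\mapsto\big(t\mapsto g(t)P+g(0)(1-P)\big).$$
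It restricts to $i_E\circ({\rm id}\otimes\kappa_E)$ on $\Sigma\otimes A$ and induces $\iota_A$ on the quotient.

### The antidiagonal loop

Put $C=K_E\otimes K_F$, $\alpha_0=\sigma_E\otimes{\rm id}$ and $\alpha_1={\rm id}\otimes\sigma_F$. Define $\tilde\mu\in K^d(C)$ by $\kappa_E\kappa_F\tilde\mu=\mu$. By (2.3), invariance of $\mu$ means $\alpha_0\tilde\mu=\alpha_1\tilde\mu$.

Choose a cycle $\mathfrak m=(\mathcal H,\pi,V)$ for $\tilde\mu$. Choose also a homotopy $\mathfrak h$ from $\alpha_1^*\mathfrak m$ to $\alpha_0^*\mathfrak m$, parametrised by $[1,2]$. Thus $\mathfrak h$ is a $(C,C[1,2])$-cycle with specified unitary identifications at its ends. We regard $\mathfrak m$ as part of the datum $\mathfrak h$.

An element $\varphi\in M_E\otimes M_F$ is a continuous function $[0,1]^2\to C$, and it satisfies
$$\varphi(1,0)=\alpha_0(\varphi(0,0)),\qquad \varphi(0,1)=\alpha_1(\varphi(0,0)).$$
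Define a cycle over $S^1=\mathbb R/2\mathbb Z$ from two pieces.

- Over $t\in[0,1]$, take the constant family $(\mathcal H,V)$, with $\varphi$ acting by $\pi(\varphi(1-t,t))$.
- Over $[1,2]$, take $\mathfrak h$, with $\varphi$ acting through $\varphi(0,0)$.

The displayed identities show that the pieces agree at $t=1$ and at $t=0\equiv2$. By Lemma 2.2 they define a class $Z_{\mathfrak h}\in KK_d(M_E\otimes M_F,C(S^1))$. Set
$$\boxed{\ \Delta(\mathfrak h)=(-1)^d\,\theta_E\,\theta_F\,Z_{\mathfrak h}\,D.\ }\tag{3.2}$$

**Proposition 3.1.** The class $\Delta(\mathfrak h)$ is a lift of $\mu$. For every $\nu\in K^{d+1}(A\otimes B)$, the class $\Delta(\mathfrak h)+\partial_E\partial_F\nu$ equals $\Delta(\mathfrak h')$ for another homotopy $\mathfrak h'$.

*Proof.* Restrict the cycle $Z_{\mathfrak h}$ to the ideal $M_E\otimes\Sigma\otimes K_F$. This ideal acts as zero over $[1,2]$, so we may pass to the submodule of sections vanishing there. (A homotopy between the two cycles is given by the module of paths of sections that end in this submodule.) The restricted class is therefore the product of the homomorphism
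$$M_E\otimes\Sigma\otimes K_F\to\Sigma\otimes C,\qquad \varphi\mapsto\big(t\mapsto\varphi(1-t,t)\big),$$
with $\tilde\mu$ and ${\rm inc}$. The formula $\varphi(s(1-t),t)$, for $s\in[0,1]$, gives a homotopy between this homomorphism and ${\rm ev}_E\otimes{\rm id}$. Hence
$$i_FZ_{\mathfrak h}={\rm ev}_E\,\tilde\mu\,{\rm inc}.$$

On the ideal $\Sigma\otimes K_E\otimes M_F$, use the homotopy $\varphi(1-t,st)$ instead. The suspension coordinate is now reflected, so
$$i_EZ_{\mathfrak h}=-{\rm ev}_F\,\tilde\mu\,{\rm inc}.$$

Using (3.1), and moving the odd class $b$ to the right, we get
$$\iota_B\Delta(\mathfrak h)=(-1)^d\,\partial_E\,b\,\mu\,{\rm inc}\,D=\partial_E\mu,$$
$$\iota_A\Delta(\mathfrak h)=-(-1)^d\,b\,\partial_F\,\mu\,{\rm inc}\,D=\partial_F\mu.$$

For the last assertion, add to $\mathfrak h$ a $(C,C_0(1,2))$-cycle with class $\lambda$. This leaves the endpoints unchanged and adds ${\rm ev}_E\,{\rm ev}_F\,\lambda\,{\rm inc}$ to $Z_{\mathfrak h}$. It therefore adds $(-1)^d\partial_E\partial_F(\kappa_E\kappa_F\,\lambda\,{\rm inc}\,D)$ to $\Delta(\mathfrak h)$. The class in parentheses is arbitrary, because $\kappa_E$, $\kappa_F$ and ${\rm inc}\,D$ are invertible. ∎

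## 4. The K-theory class

Let $\mathfrak b=(L,V)$ be a cycle for an invariant class $\beta$. If $Z$ is a correspondence on which $A\otimes B$ acts by compact operators, then $\mathfrak b\otimes Z=(L\otimes_{A\otimes B}Z,V\otimes1)$ represents $\beta[Z]$.

Choose a homotopy $\mathfrak g$ over $[0,1]$ from $\mathfrak b\otimes(E\otimes B)$ to $\mathfrak b\otimes(A\otimes F)$. Put $O=\mathcal O_E\otimes\mathcal O_F$. By (2.4), both ends of $\mathfrak g\otimes O$ are identified with $\mathfrak b\otimes O$. Gluing the ends gives a $(\mathbb C,C(S^1)\otimes O)$-cycle $\mathfrak l$. Set
$$\boxed{\ \delta(\mathfrak g)=[\mathfrak l]\,D.\ }\tag{4.1}$$

**Proposition 4.1.** The class $\delta(\mathfrak g)$ is a lift of $\beta$.

*Proof.* Put $T=\mathcal T_E\otimes\mathcal O_F$ and $K=K_E\otimes\mathcal O_F$. Write $q:T\to O$ for the quotient map. By (2.4), $\mathfrak g\otimes T$ is a homotopy from $\mathfrak c$ to $\mathfrak c\oplus\mathfrak k$, where
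$$\mathfrak c=\mathfrak b\otimes(1-P)T,\qquad \mathfrak k=\mathfrak b\otimes PT.$$
Here $\mathfrak k$ is a cycle over the ideal $K$, with class $\beta\kappa_E\iota_B$.

The two ends agree modulo $K$. So Lemma 2.2 gives a cycle $\mathfrak r$ over
$$R=\{\varphi\in C([0,1],T):q\varphi(0)=q\varphi(1)\}.$$
Its image over $C(S^1)\otimes O$ is $\mathfrak l$. Put $T_2=\{(x,y)\in T\oplus T:qx=qy\}$. Under the map $R\to T_2$, $\varphi\mapsto(\varphi(0),\varphi(1))$, the cycle $\mathfrak r$ becomes the direct sum of the diagonal image of $\mathfrak c$ and a copy of $\mathfrak k$ over $0\oplus K$.

Let $\eta$ be the class of the extension
$$0\to C_0((1,2),K)\to\{\varphi\in C(\mathbb R/2\mathbb Z,T):q\varphi\text{ is constant on }[1,2]\}\to R\to0.$$
It is semisplit by linear interpolation. We compute $[\mathfrak r]\eta$ using two morphisms of extensions.

First, restriction to $[1,2]$ maps this extension to
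$$0\to C_0((1,2),K)\to\{\varphi\in C([1,2],T):q\varphi\text{ is constant}\}\to T_2\to0,$$
whose quotient map is $\varphi\mapsto(\varphi(2),\varphi(1))$. The latter splits over the diagonal, by constant functions. Over $0\oplus K$ it is the cone extension. Hence $[\mathfrak r]\eta=[\mathfrak k]\,b$.

Second, the extension is contained in
$$0\to C(S^1,K)\to C(S^1,T)\to C(S^1,O)\to0.$$
The induced map on quotients sends $\mathfrak r$ to the loop $\mathfrak l$ with a constant segment inserted, which has the same class as $\mathfrak l$. Therefore
$$[\mathfrak l]\,\partial_E\kappa_E=[\mathfrak r]\,\eta\,{\rm inc}=[\mathfrak k]\,b\,{\rm inc}.$$

Multiply by $D$ and cancel $\kappa_E$. Since $D$ and $\partial_E$ anticommute, we get $\delta(\mathfrak g)\partial_E=-\beta\iota_B$. Interchanging $E$ and $F$ reverses the loop, so the same argument gives $\delta(\mathfrak g)\partial_F=\beta\iota_A$. ∎

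## 5. Proof of Theorem A

Part (1) is Propositions 3.1 and 4.1.

**Part (2).** Fix $W,W'$. Let $e$ act on $H$ by $x\mapsto xe$, and $f$ on $H'$ by $y\mapsto fy$. Invariance implies that $\mu_*$ and $\beta^*$ intertwine these actions.

By (2.1), the two composites of $\mu_*$ and $\beta^*$ are $\pm e^\ell$ and $\pm f^\ell$. Now $e$ acts as the identity on the kernel and cokernel of $1-e$, and likewise for $f$. So $\mu_*$ and $\beta^*$ each induce isomorphisms between the kernels, and between the cokernels, of $1-e$ and $1-f$.

The triangles (2.2) give exact sequences
$$0\to\operatorname{coker}(1-e)\xrightarrow{x\mapsto x\iota_A}KK_*(W,W'\otimes\mathcal O_E)\xrightarrow{z\mapsto z\partial_E}\ker(1-e)\to0,\tag{5.1}$$
$$0\to\operatorname{coker}(1-f)\xrightarrow{y\mapsto\partial_Fy}KK_*(W\otimes\mathcal O_F,W')\xrightarrow{z\mapsto\iota_Bz}\ker(1-f)\to0.\tag{5.2}$$
For a lift $\Delta$ of $\mu$, equations (1.1) give
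$$(x\iota_A)\Delta=\pm\partial_F(x\mu),\qquad \iota_B(z\Delta)=(z\partial_E)\mu.\tag{5.3}$$
Thus $\Delta_*$ maps (5.1) to (5.2) and induces $\pm\mu_*$ at both ends. It is bijective by the five lemma.

For a lift $\delta$ of $\beta$, equations (1.2) give $\delta(\partial_Fy)=(\beta y)\iota_A$ and $(\delta z)\partial_E=\pm\beta(\iota_Bz)$. So $\delta^*$ is bijective for the same reason. Now apply Lemma 2.1(a).

**Part (3).** Suppose $e^n\mu=f^n\mu$ for $n\ge N$. By Lemma 2.1(b), also $\beta e^n=\beta f^n$ for $n\ge N$. It follows that
$$\mu'=e^N\mu=f^N\mu,\qquad \beta'=\beta e^N=\beta f^N$$
form a duality with lag $2N$. Since $\partial_E\mu'=\partial_E\mu$ and $\partial_F\mu'=\partial_F\mu$, the classes $\mu$ and $\mu'$ have the same lifts. By (1) and (2), $\mu$ has a lift $\Delta$ that is a fundamental class.

Its partner $\delta$ satisfies
$$(\delta\partial_E)\otimes_A\mu=\delta\otimes_{\mathcal O_E}(\iota_B\Delta)=(-1)^{d+1}\iota_B=-(\beta\iota_B)\otimes_A\mu,$$
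$$(\delta\partial_F)\otimes_B\mu=\delta\otimes_{\mathcal O_F}(\iota_A\Delta)=\iota_A=(\beta\iota_A)\otimes_B\mu.$$
Pairing with $\mu$ over either factor is injective, so $\delta$ satisfies (1.2). ∎

## 6. Proof of Theorem B

We apply the preceding sections with $G=\mathbb T$, acting trivially on $A,B$ and by scalars on $E,F$. Then $e=\chi[E]$ and $f=\chi[F]$. In this section undecorated groups are non-equivariant. The argument for part (3) adapts Krieger's description of shift equivalence by dimension groups [LM, §7.5].

**Lemma 6.1.** Let $Q$ be an endomorphism of an abelian group $H$. Then $1-\chi Q$ is injective on $H[\chi^{\pm1}]$. In its cokernel $H_Q$:

- every element has the form $\chi^mx$ with $m\ge0$ and $x\in H$;
- an element $x\in H$ vanishes if and only if $Q^nx=0$ for some $n$.

*Proof.* For injectivity, consider the term of lowest degree. The first claim follows from $\chi^jx\equiv\chi^{j+1}Qx$. For the second, the only Laurent series $y$ with $(1-\chi Q)y=x$ is $\sum_{n\ge0}\chi^nQ^nx$. This is a polynomial exactly when some $Q^nx$ vanishes. ∎

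If $W,W'$ carry trivial actions and $W$ is dualizable, then
$$KK_*^{\mathbb T}(W,W')=KK_*(W,W')[\chi^{\pm1}].$$
Indeed, duality reduces this to $W=\mathbb C$, where it is the Green–Julg theorem. The algebra $W\otimes B$ is dualizable too. So (5.1), (5.2) and Lemma 6.1 give isomorphisms
$$H_{[E]}\cong KK^{\mathbb T}_*(W,W'\otimes\mathcal O_E),\qquad H'_{[F]}\cong KK^{\mathbb T}_{*+1}(W\otimes\mathcal O_F,W'),\tag{6.1}$$
induced by $\iota_A$ and $\partial_F$. The same holds with $E$ and $F$ interchanged.

**Part (1).** Let $\Delta$ be any equivariant class. By (6.1), $\iota_B\Delta=\chi^m\partial_E\mu_0$ for some $\mu_0\in K^d(A\otimes B)$. From $f\iota_B=\iota_B$ and $\partial_Ee=\partial_E$ we get $\partial_E(e-f)\mu_0=0$. By Lemma 6.1,
$$[E]^n([E]-[F])\mu_0=0\quad\text{for some }n.\tag{6.2}$$
Thus $\mu=[E]^n\mu_0$ is invariant, and $\iota_B\Delta=\chi^{m+n}\partial_E\mu$.

Choose an equivariant homotopy $\mathfrak h$ for $\mu$, and put $x=\chi^{-m-n}\Delta-\Delta(\mathfrak h)$. Then $\iota_Bx=0$, so $x=\partial_Fy$ for some $y\in K^*_{\mathbb T}(\mathcal O_E\otimes B)$. By (6.1), $y=\partial_E\nu$ for some equivariant class $\nu$. Proposition 3.1 now gives $\chi^{-m-n}\Delta=\Delta(\mathfrak h')$.

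**Part (2).** If $[E]^n\mu=[F]^n\mu$ for $n\ge N$, then $e^N\mu=f^N\mu$ is invariant, and its lifts are lifts of $\mu$.

Conversely, suppose $\mu$ has an equivariant lift. By (6.2) and its analogue for $F$, there is $N$ such that both $[E]^N$ and $[F]^N$ annihilate $([E]-[F])\mu$. These operators commute, so for $n\ge2N$,
$$([E]^n-[F]^n)\mu=\sum_{i+j=n-1}[E]^i[F]^j([E]-[F])\mu=0.$$

**Part (3).** If $(\mu,\beta)$ is a non-equivariant duality with lag $\ell$, then $(\mu,\chi^\ell\beta)$ is an equivariant one. So Theorem A applies.

Conversely, let $\Delta$ be an equivariant fundamental class. By (1), after multiplying by a power of $\chi$, it lifts an invariant class $\mu\in K^d(A\otimes B)$. By (5.3) and (6.1), $\mu_*$ induces a bijection $H_{[E]}\to H'_{[F]}$ whenever $W$ is dualizable. By Lemma 6.1 this has two consequences:

- (i) if $x\in H$ and $x\mu=0$, then $x[E]^n=0$ for some $n$;
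- (ii) for each $y\in H'$ there are $x\in H$ and $\ell\ge0$ with $x\mu=[F]^\ell y$.

Apply (ii) with $W=\mathbb C$, $W'=B$ and $y=(-1)^d1_B$. This gives $\beta_0\in K_d(A\otimes B)$ with $\beta_0\otimes_A\mu=(-1)^d[F]^\ell$. Invariance of $\mu$ and (2.1) give
$$(\beta_0[E]-\beta_0[F])\otimes_A\mu=0,\qquad (\beta_0\otimes_B\mu-[E]^\ell)\,\mu=0.$$
Apply (i) with $(W,W')=(\mathbb C,B)$ and with $(W,W')=(A,\mathbb C)$. Both classes in parentheses are then annihilated by right multiplication by some $[E]^n$. Hence $\beta=\beta_0[E]^n$ is invariant, and
$$\beta\otimes_B\mu=[E]^{\ell+n},\qquad \beta\otimes_A\mu=\beta_0\otimes_A([F]^n\mu)=(-1)^d[F]^{\ell+n}.\qquad∎$$

## 7. Proof of Theorem C

In this section write $K_E=\mathcal K(\mathcal F_EI)$ and $\mathcal O_E=\mathcal O(I,E)$, and likewise for $F$. The maps $\kappa_E:I\to K_E$ and $j_A:A\to\mathcal T_E$ are still KK-equivalences. They identify the inclusion $K_E\subset\mathcal T_E$ with $\phi_E$, as the decomposition $a=aP+a(1-P)$ for $a\in I$ shows [Pim, §4].

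Put $N_1=K_E\otimes\mathcal T_F$, $N_2=\mathcal T_E\otimes K_F$ and $N=N_1+N_2$. (An analogous ideal for mapping cones is used in [PS].) The extension
$$0\to N\to\mathcal T_E\otimes\mathcal T_F\to\mathcal O_E\otimes\mathcal O_F\to0$$
is semisplit by the tensor product of the two sections. Let $\varepsilon$ be its class.

For $z\in K^d(N)$, let $z_1\in K^d(I\otimes B)$ and $z_2\in K^d(A\otimes J)$ correspond to its restrictions to $N_1$ and $N_2$. Naturality for ${\rm id}\otimes j_B$ and $j_A\otimes{\rm id}$ gives
$$\iota_B\,\varepsilon z=\partial_Ez_1,\qquad \iota_A\,\varepsilon z=\partial_Fz_2 .$$

The inclusions $N_1\subset N$ and $K_E\otimes K_F\subset N_2$ give semisplit extensions with the same quotient $\mathcal O_E\otimes K_F$. The resulting Mayer–Vietoris sequence shows that the pairs $(z_1,z_2)$ that occur are exactly those with $\phi_Fz_1=\phi_Ez_2$.

Any $\Delta$ as in the theorem satisfies $\iota_A\iota_B\Delta=\iota_A\partial_E\mu_1=0$. It therefore vanishes on $\mathcal T_E\otimes\mathcal T_F$, and so has the form $\varepsilon z$. Moreover, $\partial_Ez_1=\partial_E\mu_1$ holds exactly when $z_1-\mu_1\in\phi_EK^d(A\otimes B)$, and similarly for $z_2$. Thus $\Delta$ exists if and only if there are $\nu_1,\nu_2\in K^d(A\otimes B)$ with
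$$\phi_F(\mu_1+\phi_E\nu_1)=\phi_E(\mu_2+\phi_F\nu_2).$$
This is the stated condition.

Suppose now that $\phi_F\mu_1=\phi_E\mu_2$. Then $(\mu_1)_*$, $(\mu_2)_*$ and $\Delta_*$ form, up to signs, a map between the long exact sequences
$$\cdots\to KK_*(W,W'\otimes I)\to KK_*(W,W'\otimes A)\to KK_*(W,W'\otimes\mathcal O_E)\to\cdots,$$
$$\cdots\to KK_*(W\otimes B,W')\to KK_*(W\otimes J,W')\to KK_{*+1}(W\otimes\mathcal O_F,W')\to\cdots.$$
The five lemma and Lemma 2.1(a) finish the proof. ∎

**Remark.** In [RRS, Theorem 3.1], unlike their Theorems 3.4 and A.1, one of the equations (1.1) is printed with a minus sign. That version cannot be solved in general. For $A=B=\mathbb C$, $E=F=\mathbb C^n$ and $\mu_1=-\mu_2=1$, Theorem C requires $(n-1)^2\mid2(n-1)$, which fails for $n\ge4$. The duality conclusion of their theorem is covered by Theorem A.

## 8. Higher rank: proof of Theorem D

Regard the fibres of $X$ and $Y$ as subspaces of $\mathcal O_X$ and $\mathcal O_Y$; they embed by [SY]. Products of subspaces denote closed linear spans. Let $E_i,F_i$ be the fibres over the $i$th generator of $\mathbb N^k$, and put
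$$Z_i^0=E_i\otimes B,\qquad Z_i^1=A\otimes F_i .$$
For $i\ne j$ and $a,c\in\{0,1\}$, multiplication identifies both internal tensor products of $Z_i^a$ and $Z_j^c$ with the space $Z_i^aZ_j^c=Z_j^cZ_i^a$.

**Definition.** A *coherent family* consists of $(\mathbb C,C([0,1]^S)\otimes A\otimes B)$-cycles $\mathfrak g_S$, for $S\subset\{1,\dots,k\}$, and unitary isomorphisms of cycles
$$u_i^a:\mathfrak g_S|_{t_i=a}\to\mathfrak g_{S\setminus\{i\}}\otimes Z_i^a\qquad(i\in S,\ a\in\{0,1\}).$$
On each face $t_i=a$, $t_j=c$ with $i\neq j$, we require
$$(u_j^c\otimes1)\circ u_i^a=(u_i^a\otimes1)\circ u_j^c\tag{8.1}$$
as maps into $\mathfrak g_{S\setminus\{i,j\}}\otimes Z_i^aZ_j^c$. A class $\beta$ is *coherently invariant* if $\beta=[\mathfrak g_\emptyset]$ for such a family.

For $k=1$ this is ordinary invariance. A non-equivariant coherent family becomes equivariant for the gauge action of $\mathbb T^k$ if $\mathfrak g_S$ is given the character $\prod_{i\in S}\chi_i$.

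**Iterating the Cuntz–Pimsner construction** (compare [Fle]). Put $A_j=C^*(A,E_1,\dots,E_j)$. We have $E_lE_i=E_iE_l$ and $A\subset E_lE_l^*$. Hence
$$E_l^*E_i\subset E_l^*E_iE_lE_l^*=E_l^*E_lE_iE_l^*\subset E_iE_l^*.$$
So $A_jE_i\subset E_iA_j$, and $E_iA_j$ is a nondegenerate correspondence over $A_j$ for $i>j$. It is regular because
$$A_j\subset E_iE_i^*A_j\subset(E_iA_j)(E_iA_j)^*.$$
The gauge-invariant uniqueness theorem [Kat] gives $A_{j+1}=\mathcal O_{E_{j+1}A_j}$. Each $A_j$ is nuclear [Kat], so all the Toeplitz extensions are semisplit. Also $A_k=\mathcal O_X$. Define $B_j$ likewise, and put $C_j=A_j\otimes B_j$.

**Gluing one coordinate at a time.** We construct coherent families $\mathfrak g_S^{(j)}$, indexed by $S\subset\{j+1,\dots,k\}$, for the correspondences $Z_i^aC_j$. Their coefficient algebras contain an extra tensor factor $C((S^1)^j)$. Start with $\mathfrak g^{(0)}=\mathfrak g$.

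Given $\mathfrak g^{(j)}$, put $l=j+1$ and let $S\subset\{l+1,\dots,k\}$. The maps $u_l^0$ and $u_l^1$, followed by multiplication, identify the faces $t_l=0$ and $t_l=1$ of $\mathfrak g^{(j)}_{S\cup\{l\}}\otimes C_l$ with $\mathfrak g_S^{(j)}\otimes C_l$. Glue these faces to obtain $\mathfrak g_S^{(l)}$.

For $i\in S$, compose (8.1) for the pair $(i,l)$ with multiplication into $Z_i^aC_l$. The resulting identity says that $u_i^a\otimes1$ commutes with the face identifications just used. So $u_i^a\otimes 1$ descends to the glued cycles. The remaining identities (8.1) are inherited.

**The duality.** Let $\beta_j\in K_{d+j}(C_j)$ be the product of $[\mathfrak g_\emptyset^{(j)}]$ with the Dirac classes of the $j$ circles. The homotopy $\mathfrak g^{(j)}_{\{j+1\}}$ shows that $\beta_j$ is invariant for $E_{j+1}A_j$ and $F_{j+1}B_j$.

Apply Proposition 4.1, absorbing the factor $C((S^1)^j)$ into the second coefficient algebra and correspondence. It shows that $\pm\beta_{j+1}$ is a lift of $\beta_j$. If $\beta_j$ is fundamental, then it and its partner form a duality with lag $0$, by Lemma 2.1(b). So $\beta_{j+1}$ is fundamental by Theorem A(2). By induction, $\beta_k$ is a fundamental class for $\mathcal O_X\otimes\mathcal O_Y$.

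**Coherence cannot be omitted.** Let $A=B=C(\mathbb T)$, which are dual. Let $Y$ be the trivial product system over $\mathbb N^2$, so that $\mathcal O_Y=C(\mathbb T^3)$. Let $\mathcal O_X$ be the universal algebra on unitaries $u,v,z$, with $z$ central and $vuv^*=z^2u$. Take $A=C^*(z)$, $E_1=uA$ and $E_2=vA$.

All four generating correspondences are trivial, so every class is invariant under each generator. The Pimsner–Voiculescu sequence for $\mathcal O_X=C^*(u,z)\rtimes\mathbb Z$ embeds $\mathbb Z\oplus\mathbb Z/2$ in $K_1(\mathcal O_X)$. But $K^*(\mathcal O_Y)$ is torsion-free. So the two algebras are not dual in either degree. ∎

## 9. Applications

### Graphs

Let $\Gamma,\Gamma'$ be finite graphs without sinks or sources, with adjacency matrices $M,M'$.

**Corollary 9.1.** The algebras $C^*(\Gamma)$ and $C^*(\Gamma')$ are gauge-equivariantly dual in degree $1$ if and only if $M$ and $(M')^t$ are shift equivalent over $\mathbb Z$.

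*Proof.* The coefficient algebras are finite-dimensional and commutative. So $\mu$ and $\beta$ are integer matrices, say $R$ and $Q^t$. The conditions for a duality with lag become
$$MR=R(M')^t,\qquad QM=(M')^tQ,\qquad RQ=M^\ell,\qquad QR=((M')^t)^\ell .$$
These equations define shift equivalence. Apply Theorem B(3). ∎

Taking $\Gamma'=\Gamma^{\rm op}$ removes the Watatani index assumption from [RRS, Corollary 5.12].

For a graph module, $\overline E^{\rm op}\cong E$. So the invariance asserted for $\overline E^{\rm op}$ in [RRS, Proposition 3.8] requires $M$ to be symmetric. We do not use that assertion.

### Twisted higher-rank graphs

Let $\Lambda$ be a $k$-graph with every $\Lambda^n$ finite, and without sinks or sources. Let $c$ be a $\mathbb T$-valued $2$-cocycle on $\Lambda$ [KPS]. Put $c^{\rm op}(\nu^{\rm op},\lambda^{\rm op})=c(\lambda,\nu)$.

**Corollary 9.2.** The algebras $C^*(\Lambda,c)$ and $C^*(\Lambda^{\rm op},c^{\rm op})$ are $\mathbb T^k$-equivariantly dual in degree $k$.

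*Proof.* Write $s_\lambda$ and $s'_\lambda$ for the generators corresponding to $\lambda$ and $\lambda^{\rm op}$. Their spans in each degree form regular product systems over $\mathbb C^{\Lambda^0}$. Following [KP, PZ], put
$$p=\sum_{v\in\Lambda^0}s_v\otimes s'_v,\qquad w_n=\sum_{\lambda\in\Lambda^n}s_\lambda^*\otimes s'_\lambda .$$
The class $[p]$ is fundamental for the coefficient algebras. The Cuntz–Krieger relations give $w_n^*w_n=w_nw_n^*=p$. The two cocycles cancel, so $w_mw_n=w_{m+n}$. For $\lambda\in\Lambda^n$,
$$w_n(s_\lambda\otimes s'_{r(\lambda)})=s_{s(\lambda)}\otimes s'_\lambda .$$
Writing $w_i$ for the element attached to the $i$th generator, we obtain $w_i\,pZ_i^0=pZ_i^1$.

Let $\mathfrak g_S$ be the constant family with module $p\prod_{i\in S}Z_i^0$ and zero operator, where the empty product is $A\otimes B$. Let $u_i^0$ be the identity, and let $u_i^1$ be left multiplication by $w_i$. Since the $w_i$ commute, (8.1) holds. Apply Theorem D. ∎

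### Coverings of manifolds

Let $M$ be a closed $d$-manifold with spin$^c$ structure $\mathfrak s$. Let $r,s:N\to M$ be finite smooth coverings with $r^*\mathfrak s\cong s^*\mathfrak s$, including orientations. Let $E=C(N)$, with left action through $r$ and right Hilbert module structure through $s$. Define $F$ by interchanging $r$ and $s$.

**Corollary 9.3.** The topological graph algebras $\mathcal O_E$ and $\mathcal O_F$ are gauge-equivariantly dual in degree $d+1$, with K-homology fundamental class (3.2).

*Proof.* Let $\mu$ be the image of the Dirac class of $M$ under the diagonal map $M\to M\times M$. It is a fundamental class [Kas].

Tensoring the Dirac cycle with the module of a covering gives the Dirac cycle of the pulled-back metric and spin$^c$ structure. So $e\mu$ and $f\mu$ are the images under $(r,s):N\to M\times M$ of the Dirac classes of $s^*\mathfrak s$ and $r^*\mathfrak s$. These agree, because the Dirac class does not depend on the metric. Apply Lemma 2.1(b) and Theorem A with $G=\mathbb T$. ∎

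This covers every spin$^c$-preserving diffeomorphism and self-covering. For manifolds, [RRS, Corollary 5.2] constructs $\Delta$ only for almost-isometries and obtains duality only for isometries.
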